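# A Contrast-Robust Nečas-Type Inequality and the Limits of Stokes Preconditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** For constant viscosity, a mass solve and a weighted Poisson solve give a Stokes pressure preconditioner that is insensitive to narrow gaps. We determine how far this robustness extends to variable viscosity. We first prove a two-sided weighted Nečas inequality whose constants do not depend on the viscosity contrast. It allows sharp or diffuse interfaces and any arrangement of stiff and soft inclusions. The resulting condition number is $O((R/\ell)^2)$ for the Laplace form of the equations and $O((R/\ell)^4)$ for the strain form, where $R$ is the domain size and $\ell$ the smallest feature size. We then show that no preconditioner built from scalar mass and diffusion forms improves the first bound by more than a logarithm. Finally, every dense $n\times n$ linear system of polynomial condition number reduces to one Taylor–Hood solve, with $O(n^2\log n)$ unknowns, for a two-fluid flow in a square. A nearly linear Stokes solver that is robust in both contrast and geometry would therefore solve dense systems in nearly quadratic time.

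## 1. Introduction

We consider the iterative solution of the steady Stokes equations with a variable viscosity $\nu$,

$$-\nabla\cdot(\nu\,\mathcal D\mathbf u)+\nabla p=\mathbf f,\qquad \nabla\cdot\mathbf u=0\quad\text{in }\Omega,\qquad \mathbf u=\mathbf 0\quad\text{on }\partial\Omega. \tag{1.1}$$

Here $\mathcal D\mathbf u$ is either the gradient $\nabla\mathbf u$ (the *Laplace form*) or its symmetric part $\varepsilon(\mathbf u)$ (the *strain form*). Such problems arise in mantle convection, in multiphase flow, and in models that treat suspended particles as very viscous inclusions. Block solvers need an inexpensive approximation of the pressure Schur complement $S$ [10]. Finding one amounts to proving a Nečas inequality in a suitable pressure norm.

For constant viscosity, the difficulty comes from the shape of $\Omega$. Sande, Koch, Kuchta and Mardal [18] obtained uniform estimates for slender channels, and Xin, Xie, Zhang, Gong and Xu [22] for periodic pillar arrays. Xin, Xie and Gong [21] then proved that, on every bounded domain,

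$$\inf_\phi\int_\Omega\bigl(|q-\phi|^2+\delta^2|\nabla\phi|^2\bigr)\,dx\le C_d\,\langle Sq,q\rangle,\qquad \delta=\operatorname{dist}(\cdot,\partial\Omega). \tag{1.2}$$

The reverse bound follows from the boundary Hardy inequality. The associated preconditioner adds a mass inverse to a scalar diffusion inverse, as in the method of Cahouet and Chabard [5].

Less is known for variable viscosity. Olshanskii and Reusken [16] proved that the $\nu^{-1}$-weighted mass matrix is robust for two subdomains. The bounds of Grinevich and Olshanskii [11] for general viscosities depend on the size of their variation. The weighted right inverse of Durán and Muschietti [9] requires a Muckenhoupt condition. May and Moresi [15] and Rudi, Stadler and Ghattas [17] developed weighted BFBT methods, whose robustness is supported mainly by experiments. Augmented Lagrangian methods [19] move the difficulty into the velocity block. We ask whether an inexpensive preconditioner can be robust with respect to both the contrast and the geometry of $\nu$.

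Our first result gives robustness in the contrast. We replace $\delta$ by a scale $\rho$ on which the viscosity is monotone in a cone of directions; it may jump by any amount. Set

$$\|q\|_K^2=\inf_\phi\int_\Omega\nu^{-1}\bigl(|q-\phi|^2+\rho^2|\nabla\phi|^2\bigr)\,dx .$$

If $\Omega$ lies in a ball of radius $R$ and $\rho\ge\ell$, then Theorem 3.1 gives

$$c\,\|q\|_K^2\le\langle Sq,q\rangle\le C\,(R/\ell)^{2m}\,\|q\|_K^2, \tag{1.3}$$

with $m=1$ for the Laplace form and $m=2$ for the strain form. The constants depend only on the dimension and the cone angle. The lower bound needs no positive lower bound on $\rho$, and it contains (1.2).

The upper bound cannot come from a Hardy inequality, because a stiff inclusion can translate at a cost that does not involve its viscosity. We instead replace the velocity by a field that has the same divergence and vanishes wherever the motion is rigid.

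The other two results show that the dependence on geometry is essential. By Theorem 4.2, every scalar preconditioner has condition number at least $c(R/\ell)^2/\log(R/\ell)$ for some viscosity. Thus (1.3) is optimal in this class for the Laplace form, up to a logarithm.

Theorem 4.1 concerns arbitrary algorithms. It encodes a dense $n\times n$ system in an array of stiff grains, so that the solution can be read from the Stokes velocity. Consequently, a planar Stokes solver with cost $N^{a+o(1)}$ for $N$ unknowns solves dense systems of polynomial condition number with cost $n^{2a+o(1)}$. This holds even for the Laplace form, whose velocity block can be inverted in nearly linear time.

Several ideas have earlier sources. The blending of local means is taken from [21]. Our cone condition is a relative of the quasi-monotonicity of Dryja, Sarkis and Widlund [8]. Berlyand, Borcea and Panchenko [2] reduced dense suspensions to networks. Camar-Eddine and Seppecher [6] showed that high-contrast elastic composites realize very general energies. The closest precedent for Theorem 4.1 is the work of Kyng and Zhang [13], who reduced general linear systems to truss and multicommodity systems. We know of no earlier reduction to the Stokes equations.

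Section 2 defines the norms and the local scale. Section 3 proves (1.3). Section 4 constructs the grain arrays and proves the two negative results. Section 5 draws the consequences for preconditioning, and Section 6 concludes.

## 2. Mathematical Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be an open set contained in the ball $B(0,R)$. Let $\nu$ be a Borel function on $\Omega$ that lies between two positive constants. These constants enter none of our estimates. We put $\nu=\infty$ outside $\Omega$ and extend velocities by zero. Define

$$\|\mathbf v\|_\nu^2=\int_\Omega\nu\,|\mathcal D\mathbf v|^2dx,\qquad \|\nabla q\|_{-1,\nu}=\sup_{\mathbf 0\ne\mathbf v\in H_0^1(\Omega)^d}\frac{\int_\Omega q\,\nabla\cdot\mathbf v\,dx}{\|\mathbf v\|_\nu}.$$

Then $\langle Sq,q\rangle=\|\nabla q\|_{-1,\nu}^2$. For both forms,

$$|\varepsilon(\mathbf v)|\le|\mathcal D\mathbf v|\le|\nabla\mathbf v|,\qquad |\nabla\cdot\mathbf v|\le\sqrt d\,|\varepsilon(\mathbf v)|.$$

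**Definition 2.1 (Local scale).** Fix an angle $\alpha\in(0,\pi/4)$. A ball $B$ is *monotone* if there is a unit vector $\xi$ such that $\nu(x)\le2\nu(y)$ whenever $x,y\in B$ and $y-x$ makes an angle at most $\alpha$ with $\xi$. A *local scale* is a 1-Lipschitz function $\rho:\Omega\to(0,\infty)$ such that $B(x,\rho(x))$ is monotone for every $x\in\Omega$.

A ball on which $\nu$ varies by at most a factor of two is monotone. In particular, $\delta$ is a local scale for constant viscosity. For suitable $\alpha$, a small ball crossed by a Lipschitz interface or wall is also monotone, whatever the size of the jump. The same holds for a transition layer $\nu=F(\Phi)$, where $\Phi$ is smooth, $\nabla\Phi\neq0$, and $F$ is any nondecreasing function. For piecewise constant viscosity with separated Lipschitz interfaces in a Lipschitz domain, one can therefore take a constant $\rho$ determined by the shapes alone.

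Given a local scale, we define

$$\|q\|_K^2=\inf_\phi\int_\Omega\nu^{-1}\bigl(|q-\phi|^2+\rho^2|\nabla\phi|^2\bigr)\,dx,\qquad q\in L^2(\Omega), \tag{2.1}$$

where $\phi$ ranges over $L^2(\Omega)\cap H^1_{\rm loc}(\Omega)$. Both $\|q\|_K$ and $\|\nabla q\|_{-1,\nu}$ are unchanged when a constant is added to $q$.

## 3. A Contrast-Robust Weighted Nečas Inequality

**Theorem 3.1 (Contrast-robust Nečas-type inequality).** *Let $\rho$ be a local scale. Then*

$$\|q\|_K\le C\,\|\nabla q\|_{-1,\nu},\qquad q\in L^2(\Omega). \tag{3.1}$$

*If in addition $\rho\ge\ell$ for a constant $\ell\in(0,R]$, then*

$$\|\nabla q\|_{-1,\nu}\le C\,(R/\ell)^m\,\|q\|_K,\qquad q\in L^2(\Omega), \tag{3.2}$$

*where $m=1$ for the Laplace form and $m=2$ for the strain form. The constant $C$ depends only on $d$ and $\alpha$.*

We first prove local estimates on monotone balls and then construct the replacement for the velocity. Constants in this section depend only on $d$ and $\alpha$.

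### 3.1. Covering and partition of unity

Put $\epsilon=(\sin\alpha)/12$. Choose a maximal family of points $z_k\in\Omega$ such that the balls $B(z_k,\epsilon\rho_k/3)$ are disjoint, where $\rho_k=\rho(z_k)$. Let $\xi_k$ be a direction for the monotone ball $B(z_k,\rho_k)$, and set

$$B_k=B(z_k,\rho_k/2),\qquad U_k=B(z_k,2\epsilon\rho_k),\qquad B_k^\pm=B(z_k\pm\rho_k\xi_k/4,\ \epsilon\rho_k).$$

**Lemma 3.2 (Covering).** *The balls $B_k$ have bounded overlap in $\Omega$. There is a locally finite partition of unity $\psi_k\in C^\infty(\Omega)$, with $\psi_k\geq 0$ vanishing outside a compact subset of $U_k$, such that*

$$\rho|\nabla\psi_k|+\rho^2|\nabla^2\psi_k|\le C.$$

*Moreover, for $y\in U_k$,*

$$\nu\le2\nu(y)\ \text{ on }\operatorname{conv}(\{y\}\cup B_k^-),\qquad \nu\ge\tfrac12\nu(y)\ \text{ on }\operatorname{conv}(\{y\}\cup B_k^+). \tag{3.3}$$

*Proof.* On $B_k\cap\Omega$ we have $\rho_k/2\le\rho\le3\rho_k/2$. Comparing volumes gives bounded overlap and local finiteness. By maximality, every $x\in\Omega$ satisfies $|x-z_k|<\epsilon(\rho(x)+\rho_k)/3$ for some $k$, and hence $|x-z_k|<\epsilon\rho_k$. We obtain $\psi_k$ by normalizing cutoffs that equal one on $B(z_k,\epsilon\rho_k)$.

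A vector from $B_k^-$ to $U_k$, or from $U_k$ to $B_k^+$, differs from $\rho_k\xi_k/4$ by at most $3\epsilon\rho_k$. Its angle with $\xi_k$ is therefore at most $\alpha$, which gives (3.3). ∎

Taking $y=z_k$ in (3.3) shows that $B_k^-\subset\Omega$.

### 3.2. Local Nečas and Korn estimates

Let $\theta_k\in C_c^\infty(B_k^-)$ be a rescaled fixed bump with integral one. The next lemma transports mass only from stiffer to softer fluid.

**Lemma 3.3 (Local divergence equation).** *For every $f\in L^2(U_k\cap\Omega)$ there is $\mathbf v\in H_0^1(\Omega)^d$, vanishing outside $B_k$, such that*

$$\nabla\cdot\mathbf v=f-\theta_k\int f\,dx,\qquad \int_\Omega\nu|\nabla\mathbf v|^2dx\le C\int_\Omega\nu f^2dx .$$

*Proof.* We use the Bogovskiĭ operator

$$\mathcal Bf(x)=\int f(y)\,(x-y)\int_1^\infty\theta_k\bigl(y+s(x-y)\bigr)s^{d-1}\,ds\,dy .$$

For $f$ supported in $U_k$, it satisfies $\nabla\cdot\mathcal Bf=f-\theta_k\int f$ and $\|\nabla\mathcal Bf\|_{L^2}\le C\|f\|_{L^2}$; see [3, 9]. Its kernel vanishes unless $x$ lies on a segment from $y$ to $\operatorname{supp}\theta_k$. In that case $\nu(x)\le2\nu(y)$ by (3.3).

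By density, we may assume that $f$ has compact support in $U_k\cap\Omega$. Then $\mathcal Bf$ has compact support in $B_k\cap\Omega$. For $t>0$, the field $\mathcal B(f1_{\{\nu\le t/2\}})$ vanishes on $\{\nu>t\}$, so its gradient vanishes almost everywhere there. Therefore

$$\int_{\{\nu>t\}}|\nabla\mathcal Bf|^2dx\le C\int_{\{\nu>t/2\}}f^2dx .$$

Integrating over $t\in(0,\infty)$ proves the lemma. ∎

**Lemma 3.4 (Local Korn inequality).** *Let $\mathbf v\in C_c^\infty(\Omega)^d$, and let $\mathbf w_k$ be its $L^2(B_k^+)$ projection onto the rigid motions. Then $\mathbf w_k=\mathbf 0$ unless $U_k\subset\Omega$, and*

$$\int_{U_k\cap\Omega}\nu\bigl(|\nabla(\mathbf v-\mathbf w_k)|^2+\rho_k^{-2}|\mathbf v-\mathbf w_k|^2\bigr)dx\le C\int_{B_k\cap\Omega}\nu|\varepsilon(\mathbf v)|^2dx .$$

*Proof.* If $U_k$ contains a point outside $\Omega$, then (3.3) places $B_k^+$ outside $\Omega$, so $\mathbf w_k=\mathbf 0$.

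For $t>0$, let $F_t=\{y\in U_k\cap\Omega:\nu(y)>t\}$, and suppose it is nonempty. Let $E_t$ be the union of the interiors of $\operatorname{conv}(\{y\}\cup B_k^+)$ over $y\in F_t$. This subset of $B_k$ is star-shaped with respect to $B_k^+$. Its boundary is thus a null set, so it contains almost all of $F_t$. By (3.3), $\nu>t/2$ on $E_t$.

On a domain star-shaped with respect to a ball, Korn's and Poincaré's inequalities hold with constants that depend only on $d$ and the ratio of the two diameters [12]. Hence

$$\int_{F_t}\bigl(|\nabla(\mathbf v-\mathbf w_k)|^2+\rho_k^{-2}|\mathbf v-\mathbf w_k|^2\bigr)dx\le C\int_{E_t}|\varepsilon(\mathbf v)|^2dx\le C\int_{B_k\cap\{\nu>t/2\}}|\varepsilon(\mathbf v)|^2dx .$$

Since $\mathbf w_k$ does not depend on $t$, we may integrate in $t$. ∎

### 3.3. A flux controlled by the strain

**Lemma 3.5 (Equivalent flux).** *Assume that $\rho\ge\ell$ with $0<\ell\le R$. For every $\mathbf v\in C_c^\infty(\Omega)^d$ there is $\boldsymbol\sigma\in C_c^\infty(\Omega)^d$ such that*

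$$\nabla\cdot\boldsymbol\sigma=\nabla\cdot\mathbf v,\qquad \int_\Omega\nu|\boldsymbol\sigma|^2dx\le C\,\ell^2(R/\ell)^{2m}\|\mathbf v\|_\nu^2 .$$

*Proof.* For a smooth field $\mathbf w$, define

$$T_1\mathbf w=\frac{x\,(\nabla\cdot\mathbf w)-(x\cdot\nabla)\mathbf w}{d-1}.$$

The two terms in the numerator have divergences $d\,\nabla\cdot\mathbf w+x\cdot\nabla(\nabla\cdot\mathbf w)$ and $\nabla\cdot\mathbf w+x\cdot\nabla(\nabla\cdot\mathbf w)$. Thus $\nabla\cdot T_1\mathbf w=\nabla\cdot\mathbf w$; this is an instance of Cartan's homotopy formula. Since $|T_1\mathbf v|\le CR|\nabla\mathbf v|$ pointwise, $\boldsymbol\sigma=T_1\mathbf v$ settles the Laplace form.

For the strain form, write $\nabla\mathbf w=E+W$ with $E=\varepsilon(\mathbf w)$ and $W$ skew, so that $(x\cdot\nabla)\mathbf w=Ex+Wx$. By skewness, the field

$$\nabla\cdot(|x|^2W)=2Wx+|x|^2\,\nabla\cdot W$$

is divergence free. Also $\nabla\cdot W=\nabla\cdot E-\nabla\operatorname{tr}E$. It follows that

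$$T_2\mathbf w=\frac{x\operatorname{tr}E-Ex+\tfrac12|x|^2(\nabla\cdot E-\nabla\operatorname{tr}E)}{d-1}$$

has the same divergence as $\mathbf w$, and $|T_2\mathbf w|\le C(R|E|+R^2|\nabla E|)$.

The constant $\ell$ is itself a local scale. Apply Lemmas 3.2 and 3.4 to it, and set $\mathbf w=\sum_k\psi_k\mathbf w_k$, which belongs to $C_c^\infty(\Omega)^d$. Then $E$ is the symmetric part of $\sum_k(\mathbf w_k-\mathbf v)\otimes\nabla\psi_k$, and $\mathbf v-\mathbf w=\sum_k\psi_k(\mathbf v-\mathbf w_k)$. Consequently,

$$\ell^{-1}|\mathbf v-\mathbf w|+|E|+\ell|\nabla E|\le C\sum_k1_{U_k}\bigl(|\nabla(\mathbf v-\mathbf w_k)|+\ell^{-1}|\mathbf v-\mathbf w_k|\bigr).$$

By Lemma 3.4 and bounded overlap, the $\nu$-weighted $L^2$ norm of the right side is at most $C\|\mathbf v\|_\nu$. The field $\boldsymbol\sigma=\mathbf v-\mathbf w+T_2\mathbf w$ therefore has weighted norm at most $C(\ell+R+R^2/\ell)\|\mathbf v\|_\nu$. ∎

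### 3.4. Proof of the main theorem

*Proof of Theorem 3.1.* Put

$$\bar q_k=\int q\,\theta_k\,dx,\qquad a_k^2=\int_{U_k\cap\Omega}\nu^{-1}|q-\bar q_k|^2dx .$$

Apply Lemma 3.3 to $f=\nu^{-1}(q-\bar q_k)$ on $U_k\cap\Omega$. The resulting field satisfies $\int q\,\nabla\cdot\mathbf v_k\,dx=a_k^2$ and $\|\mathbf v_k\|_\nu\le Ca_k$. Testing with finite sums of these fields and using bounded overlap gives

$$\sum_ka_k^2\le C\,\|\nabla q\|_{-1,\nu}^2 .$$

As in [21], take $\phi=\sum_k\bar q_k\psi_k$. Then $q-\phi=\sum_k\psi_k(q-\bar q_k)$ and $\nabla\phi=\sum_k(\bar q_k-q)\nabla\psi_k$, so

$$|q-\phi|^2+\rho^2|\nabla\phi|^2\le C\sum_k1_{U_k}|q-\bar q_k|^2 .$$

Multiplying by $\nu^{-1}$ and integrating proves (3.1).

For (3.2), let $\phi$ be admissible in (2.1), let $\mathbf v\in C_c^\infty(\Omega)^d$, and take $\boldsymbol\sigma$ from Lemma 3.5. Then

$$\int_\Omega q\,\nabla\cdot\mathbf v\,dx=\int_\Omega(q-\phi)\,\nabla\cdot\mathbf v\,dx-\int_\Omega\nabla\phi\cdot\boldsymbol\sigma\,dx .$$

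Since $\rho\ge\ell$, the right side is at most

$$C\Bigl(\|\nu^{-1/2}(q-\phi)\|_{L^2}+(R/\ell)^m\|\nu^{-1/2}\rho\nabla\phi\|_{L^2}\Bigr)\|\mathbf v\|_\nu .$$

Density of test fields and the infimum over $\phi$ give (3.2). ∎

## 4. Stokes Flows That Solve Linear Systems

In this section $d=2$, all constants are absolute, and every statement holds for both forms of (1.1). The Taylor–Hood pair consists of continuous piecewise quadratic velocities and continuous piecewise linear pressures.

**Theorem 4.1 (Reduction of dense systems).** *Let $A\in\mathbb R^{n\times n}$ and $b\in\mathbb R^n$ have entries in $[-1,1]$. Suppose that $Ax=b$ has a solution with $|x|\le H$, where $H\ge1$. Let $0<\tau<1$ and set*

$$\eta=c_*\bigl(\tau/(Hn^7)\bigr)^2,$$

*where $c_*>0$ is a small absolute constant. In $O(n^2\log(1/\eta))$ operations one can construct*

- *a conforming mesh of a square, with $O(n^2\log(1/\eta))$ right isosceles triangles whose diameters lie between $c\eta$ and $1$;*
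- *a viscosity with values in $\{1,\eta^{-2}\}$ and a force, both constant on each triangle;*
- *functionals $X_1,\dots,X_{n+1}$, each a difference of two local averages of the horizontal velocity.*

*Let $\mathbf u$ be either the exact velocity in (1.1) or its Taylor–Hood approximation. If $\tilde{\mathbf u}\in H_0^1(\Omega)^2$ satisfies $\|\tilde{\mathbf u}-\mathbf u\|_\nu\le\eta\|\mathbf u\|_\nu$, then the vector with entries $\tilde x_j=X_j(\tilde{\mathbf u})/X_{n+1}(\tilde{\mathbf u})$, $1\le j\le n$, satisfies $|A\tilde x-b|\le\tau$.*

**Theorem 4.2 (Failure of the contraction property).** *Let $\alpha=\pi/8$. For every small $\eta>0$ there are a viscosity with values in $\{1,\eta^{-2}\}$ on a fixed square, for which the constant $c\eta$ is a local scale, and a nonconstant pressure $q$ such that*

$$\bigl\|\nabla|q|\bigr\|_{-1,\nu}^2\ge\frac{c}{\eta^2\log(1/\eta)}\,\|\nabla q\|_{-1,\nu}^2 .$$

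Both proofs use rows of stiff grains that nearly touch at sharp tips. The fluid chambers between the grains are almost sealed, so they must keep their areas. Rows can slide past each other, but a slip $X_j$ along an interface of slope $s_{ij}$ lifts the $i$th column by $s_{ij}X_j$. The top and bottom walls then force $\sum_js_{ij}X_j\approx0$.

### 4.1. The grain array

Let $\widehat A=(\hat a_{ij})$ be an $n\times(n+1)$ matrix with entries in $[-1,1]$, and let $0<\eta\le1/100$. Put

$$s_{ij}=\frac{\hat a_{ij}}{100\,n},\qquad\Omega=(-1,n+1)\times(0,n+2),\qquad \Pi=[0,n]\times[0,n+2].$$

For $1\le j\le n+1$, let $\gamma_j$ be the continuous function on $[0,n]$ with $\gamma_j(0)=j$ and slope $s_{ij}$ on $(i-1,i)$. Thus $|\gamma_j-j|\le1/100$. Set $\gamma_0=0$ and $\gamma_{n+2}=n+2$. The *cells* are the trapezoids

$$Q_{ij}=\{i-1<x_1<i,\ \ \gamma_j(x_1)<x_2<\gamma_{j+1}(x_1)\},\qquad1\le i\le n,\quad0\le j\le n+1 .$$

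The *nodes* are the points on the graphs of the $\gamma_j$ with $3x_1\in\mathbb Z$. They divide the boundary of each cell into eight *edges*.

The *chamber* $L_e$ of an edge $e$ is the part in $\Omega$ of the open rhombus whose long diagonal is $e$ and whose short diagonal has length $|e|/10$. Different chambers are disjoint. The *grain* of a cell $Q$ is $G_Q=Q\setminus\bigcup_e\overline{L_e}$. The *core* $B_Q$ of $Q=Q_{ij}$ is the axis-parallel square of side $1/4$ centered at $z_Q=(i-\frac12,j+\frac12)$.

Each side of the polygon $G_Q$ makes an angle less than $1/9$ with a coordinate axis. Its outward normal therefore satisfies

$$(x-y)\cdot\mathbf n(x)\ge\tfrac15,\qquad x\in\partial G_Q,\quad y\in B_Q . \tag{4.1}$$

In particular, $G_Q$ is star-shaped with respect to its core.

Let $r$ be the distance to the nodes and $t$ the distance to the edges. Define

$$g=\eta+r,\qquad G=\{r>\eta\}\cap\bigcup_QG_Q,\qquad D_\lambda=\{x\in\Pi:g(x)\le\lambda\,t(x)\}.$$

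Projecting a point of $G_Q$ onto its nearest edge shows that $r\le11t$ there. Hence $G\subset D_{22}$. We call a bounded viscosity $\nu\ge1$ *admissible* if $\nu\ge\eta^{-2}$ on $G$ and $\nu=1$ outside $D_{30}$.

There are $O(n^2)$ nodes and $g\le2$ in $\Omega$, so

$$\int_\Omega g^{-2}dx\le Cn^2\log(1/\eta). \tag{4.2}$$

Since $g$ and $t$ are 1-Lipschitz, each $x\in D_{40}$ has distance at least $cg(x)$ from the complement of $D_{50}$. A partition of unity at scale $g$ then gives a smooth function $\chi$ with

$$\chi=1\text{ on }D_{40},\qquad\operatorname{supp}\chi\subset D_{50},\qquad|\nabla^j\chi|\le Cg^{-j}\quad(j=0,1,2).$$

To build the mesh, start from squares of side $1/8$. Subdivide each square until its side is at most $c_0$ times the value of $g$ at its center, where $c_0$ is a small absolute constant. Neighboring squares then differ in size by at most a factor of two. Joining each center to the mesh vertices on the boundary of its square gives right isosceles triangles of diameter comparable to $c_0g$. By (4.2), their number and the cost of the construction are $O(n^2\log(1/\eta))$.

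The viscosity that equals $\eta^{-2}$ on the triangles meeting $G$, and $1$ elsewhere, is admissible when $c_0$ is small.

Let $Z$ be either the divergence-free subspace of $H_0^1(\Omega)^2$ or the space of discretely divergence-free Taylor–Hood velocities vanishing on $\partial\Omega$. Let $V_j(\mathbf v)$ be the mean of $v_1$ over the core of $Q_{1j}$, and put

$$X_j(\mathbf v)=V_j(\mathbf v)-V_{j-1}(\mathbf v),\qquad1\le j\le n+1 .$$

Write $X=(X_1,\dots,X_{n+1})$. Poincaré's inequality and Korn's inequality in $H_0^1$ give

$$|X(\mathbf v)|\le Cn\,\|\mathbf v\|_\nu,\qquad\mathbf v\in H_0^1(\Omega)^2 . \tag{4.3}$$

In the next three lemmas, $\nu$ is any admissible viscosity.

### 4.2. Sealed chambers

Let $Y=G\cup\{x\in\Omega: r(x)\le\eta\}$. This set contains all the grains. For every disc $B$ of radius $2$ we have $\int_{B\cap Y}\nu^{-1}dx\le C\eta^2$. The Cauchy–Schwarz inequality gives

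$$\int_{B\cap Y}|\varepsilon(\mathbf v)|\,dx\le C\eta\,\|\mathbf v\|_\nu . \tag{4.4}$$

Given $\mathbf v\in H_0^1(\Omega)^2$, let

$$\mathbf w_Q=\mathbf U_Q+\omega_Q(x-z_Q)^\perp$$

be its $L^2(B_Q)$ projection onto the rigid motions. Then $\mathbf U_Q$ is the mean of $\mathbf v$ over $B_Q$.

Consider an edge $e$ that does not lie on $x_1=0$ or $x_1=n$. Let its unit normal $\mathbf n_e$ point from a cell $Q$ to a cell $Q'$. If one side of $e$ is the wall, we take the rigid motion on that side to be zero.

**Lemma 4.3 (Flux out of a chamber).** *For every such edge and every $\mathbf v\in H_0^1(\Omega)^2$,*

$$\Bigl|\int_{L_e}\nabla\cdot\mathbf v\,dx-\int_e(\mathbf w_{Q'}-\mathbf w_Q)\cdot\mathbf n_e\,ds\Bigr|\le C\eta\,\|\mathbf v\|_\nu .$$

*Proof.* By density, we may assume that $\mathbf v$ is smooth. Put $\mathbf a=\mathbf v-\mathbf w_Q$. For $x\in\partial G_Q$ and $y\in B_Q$,

$$(\mathbf a(x)-\mathbf a(y))\cdot(x-y)=\int_0^1(x-y)\cdot\varepsilon(\mathbf v)\bigl(y+s(x-y)\bigr)(x-y)\,ds .$$

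Also $|\mathbf a(x)|\le C\int_{B_Q}|\mathbf a(x)\cdot(x-y)|\,dy$. For fixed $y$, (4.1) shows that the map $(x,s)\mapsto z=y+s(x-y)$ onto $G_Q$ has Jacobian at least $c|z-y|$. Therefore

$$\int_{\partial G_Q}|\mathbf a|\,ds\le C\int_{B_Q}|\mathbf a|\,dy+C\int_{B_Q}\int_{G_Q}\frac{|\varepsilon(\mathbf v)(z)|}{|z-y|}\,dz\,dy\le C\eta\,\|\mathbf v\|_\nu .$$

The last step uses Korn's inequality on $B_Q\subset G$ and (4.4).

Now apply the divergence theorem on $L_e$. On each half of $\partial L_e$, we may replace $\mathbf v$ by the adjacent rigid motion, with an error bounded as above. Rigid motions are divergence free, so their flux through that half equals their flux through $e$. ∎

**Lemma 4.4 (Linear constraint).** *Every $\mathbf v\in Z$ satisfies $|\widehat AX(\mathbf v)|\le Cn^4\eta\,\|\mathbf v\|_\nu$.*

*Proof.* Put $\zeta=\eta\|\mathbf v\|_\nu$. We first show that $\int_{L_e}\nabla\cdot\mathbf v\,dx=O(\zeta)$ for the edges in Lemma 4.3. This is immediate in the continuous case.

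In the discrete case, let $q_h$ equal one at the vertices of all triangles meeting $L_e\cap\{r>\eta\}$, and zero at the other vertices. A point outside $\overline{L_e}\cup Y$ lies in another closed chamber or outside $\Pi$, and its distance from $L_e$ is at least $cg$. For small $c_0$, the bounded function $1_{L_e}-q_h$ therefore vanishes almost everywhere outside $B\cap Y$, for some disc $B$ of radius $2$. Since $\int q_h\nabla\cdot\mathbf v\,dx=0$, the claim follows from (4.4).

Lemma 4.3 now gives

$$\int_e(\mathbf w_{Q'}-\mathbf w_Q)\cdot\mathbf n_e\,ds=O(\zeta).$$

The upper and lower sides of a cell each consist of three collinear edges. Along such a side, the integrand is affine with slope $\pm(\omega_{Q'}-\omega_Q)$, so this slope is $O(\zeta)$. Starting at the bottom wall, we find $\omega_Q=O(n\zeta)$ in every cell. Hence

$$(\mathbf U_{Q'}-\mathbf U_Q)\cdot\mathbf n_e=O(n\zeta). \tag{4.5}$$

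Write $\mathbf U_{Q_{ij}}=(U^1_{ij},U^2_{ij})$. Applying (4.5) to the vertical edges gives $U^1_{ij}=V_j(\mathbf v)+O(n^2\zeta)$. In column $i$, the graph of $\gamma_j$ has normal direction $(-s_{ij},1)$, and $|s_{ij}|\le1/n$. Thus

$$U^2_{ij}-U^2_{i,j-1}=s_{ij}X_j(\mathbf v)+O(n\zeta),\qquad1\le j\le n+1 .$$

At the walls, $U^2_{i0}$ and $U^2_{i,n+1}$ are $O(n\zeta)$. Summing over $j$ gives $\sum_js_{ij}X_j(\mathbf v)=O(n^2\zeta)$. Each component of $\widehat AX(\mathbf v)$ is therefore $O(n^3\zeta)$. ∎

### 4.3. Sliding motions

**Lemma 4.5 (Realization of the kernel).** *For every $\mathbf z\in\mathbb R^{n+1}$ with $\widehat A\mathbf z=0$ there is $\mathbf v\in Z$ such that*

$$X(\mathbf v)=\mathbf z,\qquad\|\mathbf v\|_\nu\le Cn^3\sqrt{\log(1/\eta)}\;|\mathbf z| .$$

*Proof.* On $\Pi$, define

$$\Psi_0(x)=z_0x_2+\sum_{j=1}^{n+1}z_j\bigl(x_2-\gamma_j(x_1)\bigr)_+ .$$

This function is continuous, affine on each cell, and zero on the bottom wall. Because $\widehat A\mathbf z=0$, it is constant on the top wall. Choose $z_0$ so that this constant is zero. Then $|\Psi_0|+|\nabla\Psi_0|\le C\Gamma$, where $\Gamma=n^{3/2}|\mathbf z|$.

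Let $\Psi_1\in C_c^\infty(\Omega)$ be a sum of bumps of radius $1/10$, centered at the interior nodes, that agrees with $\Psi_0$ at every node. Its first two derivatives are bounded by $C\Gamma$. Set

$$\Psi=\Psi_1+\chi(\Psi_0-\Psi_1),\qquad\mathbf v=(\partial_2\Psi,-\partial_1\Psi).$$

Then $\mathbf v$ is smooth, compactly supported and divergence free.

On $\Pi$ we have $|\Psi_0-\Psi_1|\le C\Gamma r$, because the difference vanishes at the nodes. Hence $|\nabla\mathbf v|\le C\Gamma/g$. On $D_{40}$, the field $\mathbf v$ is constant in each cell. Its horizontal component there is $z_0+\dots+z_j$ in row $j$, so $X(\mathbf v)=\mathbf z$. Moreover, $\nabla\mathbf v=0$ wherever $\nu>1$. The energy bound follows from (4.2).

For the discrete case we use the tangential bubble correction of Diening, Storn and Tscherpel [7]. Let $\lambda_a$ be the hat function of a mesh vertex $a$, and let $I\mathbf v$ be the piecewise linear interpolant. For each mesh edge $[a,a']$, put

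$$F_{aa'}=\int(\mathbf v-I\mathbf v)\cdot(\lambda_{a'}\nabla\lambda_a-\lambda_a\nabla\lambda_{a'})\,dx,\qquad\mathbf b_{aa'}=\frac{\lambda_a\lambda_{a'}\,(a-a')}{\int\lambda_a\lambda_{a'}\,dx}.$$

Let $\mathbf v_h=I\mathbf v+\sum F_{aa'}\mathbf b_{aa'}$, with one term for each mesh edge. For continuous piecewise linear $q_h$,

$$\int\mathbf b_{aa'}\cdot\nabla q_h\,dx=q_h(a)-q_h(a'),\qquad\sum_{a'}F_{aa'}=\int(\mathbf v-I\mathbf v)\cdot\nabla\lambda_a\,dx .$$

Therefore $\int\mathbf v_h\cdot\nabla q_h\,dx=\int\mathbf v\cdot\nabla q_h\,dx=0$. For small $c_0$, the field $\mathbf v$ vanishes on all triangles touching $\partial\Omega$, so $\mathbf v_h\in Z$.

Scaling gives $|\nabla\mathbf v_h|\le C\Gamma/g$. If a triangle meets $D_{30}$, then $\mathbf v$ is constant on it and its neighbors, so $\mathbf v_h=\mathbf v$ on that triangle. Thus $\mathbf v_h$ has the same values of $X$ and obeys the same energy bound. ∎

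### 4.4. Proofs of the two theorems

*Proof of Theorem 4.1.* Use the mesh and the piecewise constant viscosity of Section 4.1 with $\widehat A=[A\mid-b]$. Choose the force so that $\int\mathbf f\cdot\mathbf v\,dx=X_{n+1}(\mathbf v)$. It is supported on two cores, which the mesh resolves.

The velocity $\mathbf u\in Z$ represents this functional in the energy inner product. Hence

$$X_{n+1}(\mathbf u)=\|\mathbf u\|_\nu^2,\qquad\|\mathbf u\|_\nu=\sup_{\mathbf 0\neq\mathbf v\in Z}\frac{X_{n+1}(\mathbf v)}{\|\mathbf v\|_\nu}.$$

Lemma 4.5 with $\mathbf z=(x,1)$ gives

$$\|\mathbf u\|_\nu^{-1}\le CHn^3\sqrt{\log(1/\eta)} . \tag{4.6}$$

By (4.3), $|X(\tilde{\mathbf u}-\mathbf u)|\le Cn\eta\|\mathbf u\|_\nu$. For small $c_*$, (4.6) then yields $X_{n+1}(\tilde{\mathbf u})\ge\frac12\|\mathbf u\|_\nu^2$. Lemma 4.4 and $\|\widehat A\|\le n+1$ give $|\widehat AX(\tilde{\mathbf u})|\le Cn^4\eta\|\mathbf u\|_\nu$. Consequently,

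$$|A\tilde x-b|=\frac{|\widehat AX(\tilde{\mathbf u})|}{X_{n+1}(\tilde{\mathbf u})}\le CHn^7\eta\sqrt{\log(1/\eta)}\le CHn^7\sqrt\eta=C\sqrt{c_*}\,\tau .$$

This is at most $\tau$ when $c_*$ is small. ∎

*Proof of Theorem 4.2.* Take $n=1$ and $\widehat A=0$. Let $\nu=\eta^{-2}$ on $G$ and $\nu=1$ elsewhere in $\Omega$.

The boundary of $G$ consists of segments and circular arcs of radius $\eta$, meeting at right angles or at nearly straight angles. The components of $G$ have distance at least $\eta/11$ from the edges and from $\partial\Omega$. A ball of radius $c\eta$ therefore meets at most one interface or wall, with at most one corner, and is monotone for $\alpha=\pi/8$.

Let $e_1,e_2,e_3$ be the consecutive bottom edges of $Q=Q_{10}$, and put

$$q=1_{L_{e_1}}-2\cdot1_{L_{e_2}}+1_{L_{e_3}} .$$

The integrals of an affine function over these three edges have zero second difference. Lemma 4.3 thus gives $\|\nabla q\|_{-1,\nu}\le C\eta$.

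Now test $|q|$ with $\mathbf v=\chi1_Q\,(0,1)$. By (4.2), $\|\mathbf v\|_\nu^2\le C\log(1/\eta)$. Since $\mathbf w_Q=(0,1)$, Lemma 4.3 gives

$$\int_\Omega|q|\,\nabla\cdot\mathbf v\,dx=\tfrac43+O\bigl(\eta\sqrt{\log(1/\eta)}\bigr).$$

Hence $\|\nabla|q|\|_{-1,\nu}^2\ge c/\log(1/\eta)$ for small $\eta$. ∎

## 5. Application to Stokes Preconditioning

### 5.1. An optimal scalar pressure block

Let $\Omega$ be connected and $\rho\ge\ell$. Write $L=-\nabla\cdot(\nu^{-1}\rho^2\nabla)$, with natural boundary conditions. The minimizer in (2.1) satisfies $\nu^{-1}(q-\phi)=L\phi$. If $f$ denotes this mean-zero function, then $q=\nu f+L^{-1}f$ modulo constants, and the minimum equals $\int_\Omega fq\,dx$. The operator $P$ of the form $\|q\|_K^2$ therefore has the inverse

$$P^{-1}f=\nu f+L^{-1}f . \tag{5.1}$$

Applying it requires one weighted mass solve and one scalar diffusion solve.

We call a quadratic pressure form $\mathcal E$ *scalar* if $\mathcal E(|q|)\le\mathcal E(q)$ for all $q$. This is the first Beurling–Deny condition. It holds for

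$$\mathcal E(q)=\inf_\phi\int_\Omega\bigl(\mu\,|q-\phi|^2+\nabla\phi\cdot\mathsf k\,\nabla\phi\bigr)\,dx$$

with any weight $\mu\ge0$ and any nonnegative permeability tensor $\mathsf k$, as one sees by replacing $\phi$ with $|\phi|$. The coefficients may depend on $\nu$ in any way.

**Corollary 5.1 (Condition numbers).** *The block (5.1) satisfies $\operatorname{cond}(P^{-1}S)\le C(R/\ell)^{2m}$, independently of the viscosity contrast. Conversely, for every large ratio $R/\ell$ there is a planar example in which every scalar preconditioner has condition number at least $c(R/\ell)^2/\log(R/\ell)$.*

*Proof.* The first claim is Theorem 3.1. If $\mathcal E$ is scalar and $c_1\mathcal E(q)\le\langle Sq,q\rangle\le c_2\mathcal E(q)$ for all $q$, then

$$\langle S|q|,|q|\rangle\le(c_2/c_1)\langle Sq,q\rangle .$$

The second claim now follows from Theorem 4.2. ∎

**Remark 5.2 (The diffusion term is needed).** On $(-1,1)^2$, let $\nu=\kappa\ge1$ for $|x_1|<1/2$ and $\nu=1$ elsewhere. A fixed constant is a local scale for every $\kappa$, so (5.1) is uniformly robust. For $q=\max(-1,\min(1,2x_1))$, estimate (3.2) gives $\langle Sq,q\rangle\le C/\kappa$. On the other hand, $\int\nu^{-1}|q-c|^2dx\ge2$ for every constant $c$. The weighted mass preconditioner alone therefore has smallest eigenvalue $O(1/\kappa)$.

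### 5.2. The cost of full robustness

Consider Taylor–Hood systems with $N$ unknowns on shape-regular meshes of a square, with a two-valued viscosity that is constant on each element. Assume that the contrast, the ratio of element sizes, and the inverse of the required relative accuracy in the energy norm are polynomially bounded in $N$.

**Corollary 5.3 (Complexity barrier).** *Let $a\ge1$, and suppose that one of the following holds.*

1. *All such systems, for either one of the two forms, can be solved in $N^{a+o(1)}$ operations.*
2. *For the Laplace form, one can always construct a symmetric pressure preconditioner with $P_h\le S_h\le N^{o(1)}P_h$, and apply its inverse, in $N^{a+o(1)}$ operations.*

*Then every dense $n\times n$ system with polynomially bounded condition number can be solved to inverse-polynomial accuracy in $n^{2a+o(1)}$ operations. In the second case the algorithm is randomized.*

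*Proof.* Scale $A$ and $b$ so that the largest entry of each has modulus one. The solution then has norm at most $\sqrt n\operatorname{cond}(A)$. In Theorem 4.1, $1/\eta$ is polynomial in $n$ and $N=O(n^2\log n)$. This proves the first case.

In the second case, each scalar element stiffness matrix is spectrally equivalent to $\nu$ times the graph Laplacian of the complete graph on the six element nodes; compare [4]. The solver of Spielman and Teng [20] therefore gives a velocity preconditioner with bounded condition number and nearly linear cost. Block diagonal MINRES [10] reaches any inverse-polynomial accuracy in $N^{o(1)}$ iterations. By (4.3) and (4.6), the dual norm of the force exceeds $\|\mathbf u\|_\nu$ by at most a polynomial factor. The accuracy required in Theorem 4.1 is thus reached. ∎

Nested dissection with fast matrix multiplication solves planar problems with exponent $\omega/2$, where $\omega$ is the matrix multiplication exponent [1, 14]. By Corollary 5.3, a robust Stokes solver with a smaller exponent would solve dense systems faster than matrices can be multiplied. A nearly linear one would solve them in essentially the time needed to read their entries. We know of no algorithm that does either.

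## 6. Conclusion

A mass solve and a scalar diffusion solve remove the viscosity contrast from the conditioning of the pressure Schur complement. The proof combines local estimates on monotone balls with a flux that depends only on the strain. What remains is a power of the ratio between the domain size and the feature size. For the Laplace form, this power is optimal among all scalar preconditioners, up to a logarithm.

The dependence on geometry reflects a difference between fixed and mobile obstacles. Flow past fixed walls that satisfy a uniform Hardy inequality is governed by a scalar operator [21]. Mobile grains, by contrast, can impose arbitrary linear constraints on the flow. Robustness in both contrast and geometry is therefore at least as hard to achieve as a fast solver for dense systems.

The results have three limitations. Theorem 3.1 is a continuous estimate, and we have not proved the discrete stability needed to transfer it to particular elements. For the strain form, the best exponent among scalar preconditioners lies between $2$ and $4$ and is not determined here. Theorem 4.1 uses planar graded meshes, and its analogues for uniform meshes and for three dimensions remain open.

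## References

[1] N. Alon and R. Yuster, *Matrix sparsification and nested dissection over arbitrary fields*, J. ACM, 60 (2013).

[2] L. Berlyand, L. Borcea, and A. Panchenko, *Network approximation for effective viscosity of concentrated suspensions with complex geometry*, SIAM J. Math. Anal., 36 (2005).

[3] M. E. Bogovskiĭ, *Solution of the first boundary value problem for an equation of continuity of an incompressible medium*, Soviet Math. Dokl., 20 (1979).

[4] E. G. Boman, B. Hendrickson, and S. Vavasis, *Solving elliptic finite element systems in near-linear time with support preconditioners*, SIAM J. Numer. Anal., 46 (2008).

[5] J. Cahouet and J.-P. Chabard, *Some fast 3D finite element solvers for the generalized Stokes problem*, Internat. J. Numer. Methods Fluids, 8 (1988).

[6] M. Camar-Eddine and P. Seppecher, *Determination of the closure of the set of elasticity functionals*, Arch. Ration. Mech. Anal., 170 (2003).

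[7] L. Diening, J. Storn, and T. Tscherpel, *Fortin operator for the Taylor–Hood element*, Numer. Math., 150 (2022).

[8] M. Dryja, M. V. Sarkis, and O. B. Widlund, *Multilevel Schwarz methods for elliptic problems with discontinuous coefficients in three dimensions*, Numer. Math., 72 (1996).

[9] R. G. Durán and M. A. Muschietti, *An explicit right inverse of the divergence operator which is continuous in weighted norms*, Studia Math., 148 (2001).

[10] H. C. Elman, D. J. Silvester, and A. J. Wathen, *Finite Elements and Fast Iterative Solvers*, 2nd ed., Oxford University Press, 2014.

[11] P. P. Grinevich and M. A. Olshanskii, *An iterative method for the Stokes-type problem with variable viscosity*, SIAM J. Sci. Comput., 31 (2009).

[12] V. A. Kondrat'ev and O. A. Oleinik, *Boundary-value problems for the system of elasticity theory in unbounded domains. Korn's inequalities*, Russian Math. Surveys, 43 (1988).

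[13] R. Kyng and P. Zhang, *Hardness results for structured linear systems*, in Proc. 58th IEEE Symposium on Foundations of Computer Science, 2017.

[14] R. J. Lipton, D. J. Rose, and R. E. Tarjan, *Generalized nested dissection*, SIAM J. Numer. Anal., 16 (1979).

[15] D. A. May and L. Moresi, *Preconditioned iterative methods for Stokes flow problems arising in computational geodynamics*, Phys. Earth Planet. Inter., 171 (2008).

[16] M. A. Olshanskii and A. Reusken, *Analysis of a Stokes interface problem*, Numer. Math., 103 (2006).

[17] J. Rudi, G. Stadler, and O. Ghattas, *Weighted BFBT preconditioner for Stokes flow problems with highly heterogeneous viscosity*, SIAM J. Sci. Comput., 39 (2017).

[18] E. Sande, T. Koch, M. Kuchta, and K.-A. Mardal, *On a robust inf-sup condition for the Stokes problem in slender domains, with application to preconditioning*, 2025.

[19] Y.-H. Shih, G. Stadler, and F. Wechsung, *Robust multigrid techniques for augmented Lagrangian preconditioning of incompressible Stokes equations with extreme viscosity variations*, SIAM J. Sci. Comput., 45 (2023).

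[20] D. A. Spielman and S.-H. Teng, *Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems*, SIAM J. Matrix Anal. Appl., 35 (2014).

[21] Q. Xin, Y. Xie, and S. Gong, *A geometry-robust Nečas-type inequality for Stokes preconditioning*, arXiv:2611.11442, 2026.

[22] Q. Xin, Y. Xie, C.-S. Zhang, S. Gong, and J. Xu, *Uniform inf-sup norm equivalence and robust operator preconditioning for Stokes flow in tight domains with periodic pillars*, arXiv:2609.06999, 2026.
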